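\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Existence of exceptional points\\ for the conductivity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Direct methods of electrical impedance tomography rest on a boundary integral equation for the Faddeev eigenfunctions. This equation is uniquely solvable unless the complex frequency is exceptional. Nachman proved that conductivities in the plane have no exceptional points. We show that this fails in every dimension $d\ge3$. Each smooth conductivity is a uniform limit of smooth scalar conductivities having exceptional points, and a generic continuous conductivity has an unbounded exceptional set. We also settle the converse question in the plane for compactly supported potentials. Negative spectrum forces exceptional points if no nonzero solution at zero energy vanishes at infinity, and this condition cannot be dropped.
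\end{abstract}

\section{Introduction}

This work concerns the conductivity equation
\begin{equation}\label{cond}
\dv(\sigma\nabla u)=0,\quad x\in\R^d,\ d\ge2,
\end{equation}
under the assumptions
\begin{gather}
D\subset\R^d \text{ is a bounded domain with $C^2$ boundary},\\
\sigma\in L^\infty(\R^d),\quad \operatorname{ess\,inf}\sigma>0,\quad \sigma=1\text{ outside }D.
\end{gather}
Along with it we study the Schr\"odinger equation at zero energy,
\begin{equation}\label{schr}
-\Delta\psi+v\psi=0,\quad x\in\R^d,
\end{equation}
\begin{equation}\label{vass}
v\in L^\infty(\R^d)\text{ is real},\quad v=0\text{ outside }D.
\end{equation}
For smooth $\sigma$ the substitution
\begin{equation}\label{liou}
\psi=\sigma^{1/2}u,\qquad v=\sigma^{-1/2}\Delta\sigma^{1/2}
\end{equation}
turns \eqref{cond} into \eqref{schr}, and then $-\Delta+v\ge0$.

The methods of \cite{Novikov1988}, \cite{Nachman1988}, \cite{Nachman1996} for recovering $\sigma$ or $v$ from boundary measurements use the solutions of Faddeev \cite{Faddeev}. These behave at infinity like $e^{ikx}$, where
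\[
k\in\V=\{k\in\C^d\setminus\{0\}:\ k_1^2+\dots+k_d^2=0\}.
\]
A point $k\in\V$ is called exceptional if such a solution fails to exist or to be unique. We denote the set of these points by $\E(\sigma)$ for \eqref{cond} and by $\E[v]$ for \eqref{schr}.

For $d=2$ one always has $\E(\sigma)=\emptyset$. This was proved by Nachman \cite{Nachman1996} for conductivities with two derivatives, and by Astala and P\"aiv\"arinta \cite{AP} for bounded ones. It is the foundation of the $\bar\partial$ method of impedance tomography, see \cite{MSbook}. By \cite{Nachman1996} and \cite{Music}, the inequality $-\Delta+v\ge0$ already implies $\E[v]=\emptyset$ in the plane. Two questions arise.

\medskip
{\bf Problem 1.1.} Let $d\ge3$. Is $\E(\sigma)$ empty for every conductivity, or at least for every smooth one?

\medskip
{\bf Problem 1.2.} Let $d=2$. Is $\E[v]$ nonempty whenever $-\Delta+v$ has a negative eigenvalue?

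\medskip
The earlier results on Problem 1.1 all exclude exceptional points in some range. There are none for large $|k|$ if $\sigma\in C^2$, see \cite{SU}, and the estimates of \cite{HT} give the same for $\sigma\in C^1$. For $d=3$ there are none for small $|k|$, and none at all if the potential in \eqref{liou} is small, see \cite{CKS}. The three-dimensional $\bar\partial$ method of \cite{CKS} is accordingly restricted to conductivities close to a constant. The question also matters for numerical schemes such as \cite{BKM}, \cite{DHK}, which work at moderate $|k|$. We know of no earlier example of a conductivity with an exceptional point in $\V$.

On Problem 1.2, Nachman \cite{Nachman1996} showed that $\E[v]=\emptyset$ implies $-\Delta+v\ge0$ if the scattering transform is also assumed to be $O(|k|^\varepsilon)$ at the origin. Exceptional points were found for point potentials in \cite{GN}. For small negative perturbations of potentials of the form \eqref{liou} they were found in \cite{MPS} (radial case) and in \cite{LV} (general case). On the other side, \cite{TT} contains rational potentials with a zero eigenvalue whose explicit Faddeev solutions are regular for $k\ne0$. The role of this problem for the Novikov--Veselov equation is described in \cite{Croke}.

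In this paper both problems are solved. The answer to Problem 1.1 is negative for every $d\ge3$, even for smooth scalar conductivities of arbitrarily small contrast. In the uniform topology, exceptional points are in fact typical. The answer to Problem 1.2 is positive if \eqref{schr} has no nonzero solution vanishing at infinity. Without this condition it is negative, even for radial $v\in C_0^\infty$.

Our approach to Problem 1.1 comes from the work of Isaev and Novikov \cite{IN}, which continues \cite{Novikov1988}, \cite{Novikov2005}. There the Faddeev solutions are obtained, relative to a background potential, from a Fredholm equation built from the difference of two boundary maps. That equation degenerates exactly at the exceptional points. In \cite{IN} this is a tool for reconstruction. We use it to transfer exceptional points between media that have close boundary maps. This allows us to construct an example among matrix conductivities, where there is much more freedom, and then to pass to scalar ones by homogenization.

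Section 2 contains the definitions and Section 3 the statements. Sections 4--6 treat $d\ge3$, and Section 7 treats $d=2$.

\section{Exceptional points and the boundary equation}

For $k\in\V$ the Faddeev Green function is
\begin{equation}\label{G}
G(x,k)=e^{ikx}g(x,k),\qquad g(x,k)=-\frac1{(2\pi)^d}\int_{\R^d}\frac{e^{i\xi x}\,d\xi}{\xi^2+2k\xi},
\end{equation}
where the integral is the Fourier transform of a tempered, locally integrable function. It satisfies $\Delta G=\delta$. A shift of $\xi$ by $\re k$ gives
\[
G(x,k)=-\frac{e^{-\eta x}}{(2\pi)^d}\int_{\R^d}\frac{e^{i\xi x}\,d\xi}{(\xi+i\eta)^2},\qquad \eta=\im k .
\]
Consequently,
\begin{equation}\label{Greal}
G(x,k)\text{ is real and depends on $k$ only through }\im k.
\end{equation}
The functions $G(\cdot,k)$ are obtained from one of them by rotations and scalings. Hence all $x$-derivatives of $G$ are continuous in $(x,k)$ for $x\neq0$.

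We call a function $u$ \emph{$k$-outgoing} if $\Delta u$ has compact support and $u=G(\cdot,k)*\Delta u$. This property is preserved by taking the real part and by adding a compactly supported function.

By a \emph{matrix conductivity} we mean a bounded, measurable, real symmetric, uniformly positive definite matrix function $A$ on $\R^d$ with $A=I$ outside $D$. We identify $\sigma$ with $\sigma I$. The exceptional set $\E(A)$ consists of those $k\in\V$ for which $\dv(A\nabla u)=0$ has a nonzero $k$-outgoing solution in $H^1_{\rm loc}(\R^d)$. The set $\E[v]$ is defined in the same way for \eqref{schr}.

This is the usual notion. Indeed, by the Fredholm alternative, $k\in\E[v]$ if and only if the Faddeev equation
\begin{equation}\label{LS}
\psi=e^{ikx}+G(\cdot,k)*(v\psi)
\end{equation}
is not uniquely solvable. Also $\E(\sigma)=\E[v]$ under \eqref{liou}, since $\psi-u$ has compact support.

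Fix an open ball $\Omega\supset\bar D$. For $f\in H^{1/2}(\partial\Omega)$ let $u_f\in H^1(\Omega)$ solve $\dv(A\nabla u_f)=0$ with boundary value $f$. Let $\Lambda_A$ be the corresponding Dirichlet-to-Neumann map. For harmonic $h\in H^1(\Omega)$, Green's formula gives
\begin{equation}\label{Aless}
\langle(\Lambda_A-\Lambda_I)f,h\rangle=\int_D(A-I)\nabla u_f\cdot\nabla h\,dx .
\end{equation}
Put
\begin{equation}\label{K}
U_f=-G(\cdot,k)*\dv\big((A-I)\nabla u_f\big),\qquad \hat K(A,k)f=U_f|_{\partial\Omega}.
\end{equation}
Then
\begin{equation}\label{Uf}
U_f(x)=\int_D(A(y)-I)\nabla u_f(y)\cdot\nabla_yG(x-y,k)\,dy,\qquad x\notin\bar D .
\end{equation}
By \eqref{Aless}, $\hat K(A,k)$ is $\Lambda_A-\Lambda_I$ followed by the single layer operator with kernel $G$. It is thus the operator of equation (3.2) of \cite{IN}, with impedance parameter $\alpha=0$, written for a matrix conductivity. We shall see that it is of trace class in $H^{1/2}(\partial\Omega)$, and we set
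\begin{equation}
\Det(A,k)=\det\big(I-\hat K(A,k)\big).
\end{equation}

Finally, let $A_n$ have common upper and lower ellipticity bounds. The sequence is said to \emph{H-converge} to $A$ in $\Omega$ if the following holds for each $F\in H^{-1}(\Omega)$: the solutions $w_n,w\in H_0^1(\Omega)$ of $\dv(A_n\nabla w_n)=F=\dv(A\nabla w)$ satisfy $w_n\rightharpoonup w$ in $H^1$ and $A_n\nabla w_n\rightharpoonup A\nabla w$ in $L^2$.

\section{Main results}

Let $\mathcal S$ be the space of positive continuous functions on $\R^d$ equal to $1$ outside $D$, with the uniform metric. It is a Baire space. The set $\mathcal S^\infty=\{\sigma\in\mathcal S:\sigma-1\in C_0^\infty(D)\}$ is dense in it.

\begin{Theorem}\label{T1}
Let $d\ge3$ and $\sigma_0\in\mathcal S^\infty$. There are $C,\rho>0$, depending only on $D$ and $\sigma_0$, with the following property. For every $k\in\V$ with $|k|\ge\rho$ there exists $\sigma\in\mathcal S^\infty$ such that
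\begin{equation}\label{T1eq}
k\in\E(\sigma),\qquad \|\sigma-\sigma_0\|_{L^\infty}\le C|k|^{-1/2}.
\end{equation}
There also exist $\sigma_+,\sigma_-\in\mathcal S^\infty$, obeying the same bound, with
\[
\Det(\sigma_-,k)<0<\Det(\sigma_+,k).
\]
\end{Theorem}

\begin{Theorem}\label{T2}
Let $d\ge3$.

(a) There is an open dense subset of $\mathcal S$ on which $\E(\sigma)\ne\emptyset$.

(b) For all $\sigma$ in a dense $G_\delta$ subset of $\mathcal S$, the set $\E(\sigma)$ is unbounded. Moreover, for each such $\sigma$, the set $\{s>0: sk\in\E(\sigma)\}$ is unbounded for a dense $G_\delta$ set of unit vectors $k\in\V$.
\end{Theorem}

In Section 6 we deduce these theorems from three propositions.

\begin{Proposition}\label{P1}
For every matrix conductivity $A$ and every $k\in\V$, the operator $\hat K(A,k)$ is of trace class, $\Det(A,k)$ is real, and
\[
k\in\E(A)\iff\Det(A,k)=0 .
\]
If matrix conductivities $A_n$ H-converge to $A$ in $\Omega$ and $k_n\to k$ in $\V$, then $\Det(A_n,k_n)\to\Det(A,k)$.
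\end{Proposition}

\begin{Proposition}\label{P2}
Let $A$ be a smooth matrix conductivity and $k\in\E(A)$. Then there are real symmetric matrix functions $B_\pm\in C_0^\infty(D)$ such that $\pm\Det(A+sB_\pm,k)>0$ for all small $s>0$.
\end{Proposition}

\begin{Proposition}\label{P3}
Let $d\ge3$ and $\sigma_0\in\mathcal S^\infty$. There are $C,\rho>0$ such that, for every $k\in\V$ with $|k|\ge\rho$, some matrix conductivity $A$ satisfies
\[
A-I\in C_0^\infty(D),\qquad k\in\E(A),\qquad \|A-\sigma_0I\|_{L^\infty}\le C|k|^{-1}.
\]
\end{Proposition}

For the proofs of Propositions \ref{P1} and \ref{P2} see Section 4. Proposition \ref{P3} is the main construction and occupies Section 5.

The next two theorems answer Problem 1.2. Their proofs are in Section 7.

\begin{Theorem}\label{T3}
Let $d=2$ and let $v$ satisfy \eqref{vass}. Assume that
\begin{equation}\label{nodecay}
\text{equation \eqref{schr} has no nonzero solution tending to $0$ at infinity.}
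\end{equation}
If $-\Delta+v$ has a negative eigenvalue in $L^2(\R^2)$, then $\E[v]\ne\emptyset$.
\end{Theorem}

\begin{Theorem}\label{T4}
There is a real radial $v\in C_0^\infty(\R^2)$ such that $-\Delta+v$ has a negative eigenvalue and $\E[v]=\emptyset$.
\end{Theorem}

\begin{Remark}
Let $\sigma$, $k$ be as in \eqref{T1eq} and let $v$ be given by \eqref{liou}. By Proposition 3.3 of \cite{IN}, the impedance boundary equation (3.2) of that paper, with zero background, is not uniquely solvable at $k$ for any admissible impedance parameter. So this obstruction, unlike a Dirichlet eigenvalue, cannot be removed by changing the boundary condition.
\end{Remark}

\begin{Remark}
Theorem \ref{T2}(b) has no analogue for $C^1$ conductivities, in view of \cite{HT}. We do not decide whether $\E(\sigma)$ can be unbounded for H\"older or Lipschitz $\sigma$, and we do not claim that the exponent $1/2$ in \eqref{T1eq} is optimal.
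\end{Remark}

\begin{Remark}
Several ingredients are borrowed. For potentials, the equivalence in Proposition \ref{P1} is in \cite{Novikov1988}, \cite{IN}. Real Fredholm determinants were used for exceptional sets in \cite{HN}, and a boundary criterion for exceptional points is given in \cite{LV}. Convergence of boundary maps under homogenization is studied in \cite{FKR}. The approximation of matrix conductivities by scalar products in Section 6 is due to Marino and Spagnolo \cite{MS}. Passing from one harmonic exponential to another by a small change of coefficients is an idea from the counterexamples to unique continuation of Pli\'s \cite{Plis} and Meshkov \cite{Meshkov}. The double Moutard transformation used for Theorem \ref{T4} was applied to Faddeev solutions by Taimanov and Tsarev \cite{TT}; our contribution there is a choice of seed that preserves compact support.
\end{Remark}

\section{Proofs of Propositions 3.1 and 3.2}

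\subsection{Preliminaries}

We use the following standard facts about sequences with common ellipticity bounds; see Chapter 1 of \cite{Allaire}.

\begin{itemize}
\item[(H1)] If $A_n$ H-converges to $A$, then the solutions and the fluxes also converge weakly for any fixed Dirichlet data in $H^{1/2}(\partial\Omega)$.
\item[(H2)] Convergence almost everywhere implies H-convergence.
\item[(H3)] H-convergence on each of finitely many open sets that cover $\Omega$ up to a null set implies H-convergence in $\Omega$.
\item[(H4)] If $a$ is periodic, then $a(nx)$ H-converges to a constant matrix $A$. Here $Ae$ is the mean of $aP$, where $P$ is the periodic gradient field with mean $e$ and $\dv(aP)=0$.
\end{itemize}

We also use unique continuation: if $A$ is smooth, a solution of $\dv(A\nabla u)=0$ in $\Omega$ that is constant on a nonempty open set is constant.

\subsection{Proof of Proposition 3.1}

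Write $\hat K(A,k)=Q(k)J_A$, where $J_Af=(A-I)\nabla u_f\in L^2(D)^d$ and $Q(k)$ is the integral operator in \eqref{Uf} with $x\in\partial\Omega$. Since $\bar D\subset\Omega$, the operator $Q(k)$ maps $L^2(D)^d$ boundedly into every $H^s(\partial\Omega)$, with norm continuous dependence on $k$. As an operator into $H^{1/2}(\partial\Omega)$ it is therefore of trace class, and continuous in $k$ in the trace norm $\|\cdot\|_1$. The determinant is real by \eqref{Greal}.

Let $u\ne0$ be a $k$-outgoing solution and $f=u|_{\partial\Omega}$. Then $u=u_f$ in $\Omega$ and $u=G*\Delta u=U_f$. Hence $f\ne0$ and $f=\hat Kf$.

Conversely, let $f=\hat Kf\ne0$. The function $U_f-u_f\in H_0^1(\Omega)$ is harmonic, so it vanishes. By \eqref{K}, $U_f$ is then a nonzero $k$-outgoing solution in $\R^d$. This proves the equivalence.

Now let $A_n$ H-converge to $A$. Let $h_f$ be the harmonic extension of $f$ to $\Omega$. The operator $Pf=\nabla h_f|_D$ is compact from $H^{1/2}(\partial\Omega)$ to $L^2(D)^d$. The function $u_f-h_f\in H_0^1(\Omega)$ solves
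\[
\dv\big(A\nabla(u_f-h_f)\big)=-\dv\big((A-I)\nabla h_f\big).
\]
So $\|J_Af\|\le C\|Pf\|$, and the same holds for all $A_n$ with one constant $C$. Let $\Pi_N$ be finite rank orthogonal projections increasing to the identity in $H^{1/2}(\partial\Omega)$. Then
\[
\|Q(J_{A_n}-J_A)\|_1\le\|Q(J_{A_n}-J_A)\Pi_N\|_1+2C\|Q\|_1\|P(I-\Pi_N)\| .
\]
The second term is small for large $N$, uniformly in $n$. For fixed $N$ the first term tends to $0$, because $J_{A_n}f\rightharpoonup J_Af$ by (H1) and $Q$ is compact. Thus $\hat K(A_n,k_n)\to\hat K(A,k)$ in trace norm, and the determinants converge. \qed

\subsection{Proof of Proposition 3.2}

We work with real functions. For symmetric $B\in C_0^\infty(D)$ put $X_s=I-\hat K(A+sB,k)$. Near $s=0$ this family is analytic in the trace norm. Let $f_1,\dots,f_r$ be a basis of $\ker X_0$; here $r\ge1$. Let $\ell_1,\dots,\ell_r\in H^{-1/2}(\partial\Omega)$ be a basis of the annihilator of the range of $X_0$.

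Choose functionals $f_i^*$ and vectors $y_j$ with $f_i^*(f_j)=\ell_i(y_j)=\delta_{ij}$, and put $\Pi f=\sum_j f_j^*(f)y_j$. Then $Y=X_0+\Pi$ is invertible, $Y^{-1}y_j=f_j$, and $f_i^*Y^{-1}=\ell_i$. Therefore
\begin{equation}\label{schur}
\begin{aligned}
\det X_s&=\det(X_s+\Pi)\,\det\big(\delta_{ij}-f_i^*((X_s+\Pi)^{-1}y_j)\big)_{i,j=1}^r\\
&=s^r\det Y\,\det\big(\ell_i(X_0'f_j)\big)_{i,j=1}^r+O(s^{r+1}).
\end{aligned}
\end{equation}

The single layer potential $h_i(y)=\ell_i(G(\cdot-y,k))$ is harmonic in $\Omega$ and belongs to $H^1(\Omega)$. By \eqref{Aless} and \eqref{Uf},
\begin{equation}\label{lK}
\ell_i\big(\hat K(A+sB,k)f\big)=\langle(\Lambda_{A+sB}-\Lambda_I)f,h_i\rangle .
\end{equation}
Let $u_j$ and $w_i$ be the solutions in $\Omega$, for the conductivity $A$, with boundary values $f_j$ and $h_i$. Differentiating \eqref{lK} at $s=0$ gives
\begin{equation}\label{Phi}
\ell_i(X_0'f_j)=-\Phi_{ij}(B),\qquad \Phi_{ij}(B)=\int_DB\nabla u_j\cdot\nabla w_i\,dx .
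\end{equation}
Since $\det Y\ne0$ does not depend on $B$, it suffices to show that $\det\Phi(B)$ takes both signs.

No nontrivial linear combination of the $u_j$ is constant: its boundary value $f$ would satisfy $f=\hat Kf=0$. The same holds for the $w_i$. Indeed, if $\sum c_iw_i$ is constant, so is $\sum c_ih_i$. Then $\ell=\sum c_i\ell_i$ satisfies $\ell=\ell\circ\hat K=0$ by \eqref{lK} and \eqref{Aless}.

By unique continuation, the functions $(x,\xi)\mapsto\xi\cdot\nabla u_j(x)$ are thus linearly independent on every nonempty open subset of $D\times\R^d$. Choosing the points one at a time, we see that the matrix
\[
M=\big(\xi_n\cdot\nabla u_j(x_n)\big)_{n,j=1}^r
\]
is invertible for an open dense set of $(x_n,\xi_n)_{n=1}^r\in(D\times\R^d)^r$. The same is true for $M'=(\xi_n\cdot\nabla w_i(x_n))_{n,i}$. Fix points for which both are invertible.

Take $B=\sum_n\epsilon_n\varphi_n(x)\,\xi_n\otimes\xi_n$, where $\epsilon_n=\pm1$ and $\varphi_n\in C_0^\infty(D)$ approximates the delta function at $x_n$. Then $\Phi(B)$ approximates $(M')^T\operatorname{diag}(\epsilon_n)M$. The determinant of this matrix is nonzero and changes sign with $\epsilon_1$. \qed

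\section{Proof of Proposition 3.3}

Put $m=d-1\ge2$. We use orthonormal coordinates $x=(t,y_1,\dots,y_m)$ with basis $e_0,e_1,\dots,e_m$, and write
\[
z_j=t+iy_j,\qquad \bar\partial_j=\tfrac12(\partial_t+i\partial_{y_j}).
\]
The solution will be a sum of $m$ waves with exponential factors $e^{\tau z_j}$ and amplitudes $a_j$. Each wave has a compactly supported source. A source can be absorbed into a small change of the conductivity wherever the gradient of the sum is large. The following lemma arranges that one wave dominates all the others at every point of every source.

\begin{Lemma}\label{L}
Let $m\ge2$ and let $B_0$ be a ball centred at the origin. There are $a_1,\dots,a_m\in C^\infty(\R^d)$ and a nonempty compact set $Z\subset B_0$ such that:

(i) $f_j=\bar\partial_ja_j$ is supported in $Z$, and $a_j\to0$ as $z_j\to\infty$;

(ii) at each point of $Z$ there is an index $j$ with $|a_j|>\sum_{l\ne j}|a_l|$.
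\end{Lemma}

\begin{proof}
A dilation will place $Z$ inside $B_0$, so we ignore this requirement. Indices belong to $\{1,\dots,m\}$, and $j\pm1$ is understood cyclically. Let $n(j,l)\in\{0,\dots,m-1\}$ be the residue of $j-l$ modulo $m$, and put
\[
Y_j(s)=\{x:\ |y_l|\le3n(j,l)+s\ \text{ for all }l\ne j\}.
\]
Choose smooth functions $\chi_j,\theta_j$ of the variables $y_l$, $l\ne j$, with values in $[0,1]$, such that
\[
\begin{aligned}
&\chi_j=1\text{ on }Y_j(0),&&\supp\chi_j\subset Y_j(1),\\
&\theta_j=1\text{ on }Y_j(-2),&&\supp\theta_j\subset Y_j(-1).
\end{aligned}
\]
Fix $b\in C^\infty(\C)$ with $b(z)=1/z$ for $|z|\ge1$, and a number $L$ with $e^L>6m^2\sup|b|$. In $\C$ consider the pairwise disjoint sets
\[
R_j=\{|\re z-3j|\le1,\ |\im z|\le3m\},\qquad O=\{|z-z_*|\le1\},
\]
where $z_*=i(3m+2)$. By Runge's theorem there is a polynomial in $1/(z-z_*)$ whose real part is at least $L$ on $R_{j-1}$ and at most $0$ on the other rectangles. Multiply it by a smooth function that vanishes near $z_*$ and equals $1$ outside $O$. The result $h_j$ is smooth and bounded on $\C$, and holomorphic outside $O$. Define
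\begin{equation}
a_j=\chi_j\,b(z_j-3j)\exp\big(\theta_jh_j(z_j)\big).
\end{equation}
Then $a_j\to0$ as $z_j\to\infty$. Since $\bar\partial_j\chi_j=\bar\partial_j\theta_j=0$, the function $f_j$ is supported in the union of the compact sets
\[
P_j=\{|z_j-3j|\le1\}\cap Y_j(1),\qquad O_j=\{z_j\in O\}\cap Y_j(-1).
\]
So (i) holds with $Z=\bigcup_j(P_j\cup O_j)$.

On $O_j$ we have $a_j\ne0$ and $y_j\ge3m+1$. The last inequality forces $\chi_l=0$ for all $l\ne j$. This gives (ii) on $O_j$.

On $P_j$ we have $|t-3j|\le1$ and $|y_l|\le3n(j,l)+1$ for all $l$, including $l=j$. In particular $z_l\in R_j$ for all $l$. For $l\ne j+1$ it follows that $\re h_l(z_l)\le0$, whence $|a_l|\le\sup|b|$.

Next, $n(j+1,l)=n(j,l)+1$ for $l\ne j+1$, so that $P_j\subset Y_{j+1}(-2)$. Thus $\chi_{j+1}=\theta_{j+1}=1$ on $P_j$. Since $m\ge2$, the index $l=j+1$ differs from $j$, and $2\le|z_l-3l|\le6m$ on $P_j$. Therefore
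\[
|a_{j+1}|\ge \frac{e^L}{6m}>m\sup|b|\quad\text{on }P_j ,
\]
which gives (ii) on $P_j$.
\end{proof}

We now prove the proposition. Place the origin at the centre of a ball $B_0\subset D$. Given $k\in\V$, put $\tau=|\im k|=|k|/\sqrt2$ and choose the coordinates so that $\im k=-\tau e_0$. The vectors $k^{(j)}=\tau(e_j-ie_0)$ lie in $\V$, and by \eqref{Greal}
\[
e^{ik^{(j)}x}=e^{\tau z_j},\qquad G(\cdot,k^{(j)})=G(\cdot,k).
\]
All estimates below are uniform in the direction of $k$.

\medskip
\emph{Step 1: the free Green operator.} Let $T_j\varphi=4\tau\,g(\cdot,k^{(j)})*\varphi$, so that $(\Delta+4\tau\bar\partial_j)T_j\varphi=4\tau\varphi$. This is the Fourier multiplier with symbol
\[
p_\tau(\xi)=\frac{-4\tau}{|\xi+\tau e_j|^2-\tau^2-2i\tau\xi_0}=\frac{2}{i\xi_0-\xi_j-|\xi|^2/(2\tau)} .
\]
Let $\Sigma=\{\xi_0=0,\ |\xi+\tau e_j|=\tau\}$, a sphere of codimension two. Since
\[
\operatorname{dist}(\xi,\Sigma)\le2|\xi_0|+\big||\xi+\tau e_j|-\tau\big| ,
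\]
we have $|p_\tau(\xi)|\le8/\operatorname{dist}(\xi,\Sigma)$. Hence
\begin{equation}\label{unif}
\int_{|\xi-\eta|\le1}|p_\tau(\xi)|^{3/2}d\xi\le C\qquad\text{for all }\eta\in\R^d,\ \tau\ge1 .
\end{equation}

Put $\|\varphi\|_*=\sup_\xi(1+|\xi|)^{d+2}|\hat\varphi(\xi)|$. Let $v^0=\sigma_0^{-1/2}\Delta\sigma_0^{1/2}\in C_0^\infty(D)$ be the background potential. Summing \eqref{unif} over unit balls, we obtain
\begin{equation}\label{Test}
\|T_j\varphi\|_{C^1(\R^d)}\le C\|\varphi\|_*,\qquad \|v^0T_j\varphi\|_*\le C\|\varphi\|_* .
\end{equation}
The second estimate also uses the rapid decay of $\hat v^0$ and the inequality $1+|\xi|\le(1+|\xi-\eta|)(1+|\eta|)$.

As $\tau\to\infty$, the symbol $p_\tau$ tends to $2/(i\xi_0-\xi_j)$ almost everywhere, and so in $L^1_{\rm loc}$ by \eqref{unif}. The limit is the symbol of the Cauchy transform in the variable $z_j$. By Lemma \ref{L}(i) and Liouville's theorem, the Cauchy transform of $f_j$ is $a_j$. Using \eqref{unif} and the rapid decay of $\hat f_j$, we conclude that
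\begin{equation}\label{Tlim}
T_jf_j\to a_j\quad\text{uniformly as }\tau\to\infty .
\end{equation}

\medskip
\emph{Step 2: waves on the background $\sigma_0$.} Define
\[
F_j=4\sigma_0^{1/2}e^{\tau z_j}f_j\,e_0,\qquad r_j=4\sigma_0^{-1/2}\partial_t(\sigma_0^{1/2}f_j).
\]
Then $\dv F_j=\sigma_0^{1/2}e^{\tau z_j}(4\tau f_j+r_j)$. By \eqref{Test}, for large $\tau$ the equation
\[
\varphi_j=f_j+\frac1{4\tau}\big(r_j+v^0T_j\varphi_j\big)
\]
has a solution with $\|\varphi_j-f_j\|_*=O(\tau^{-1})$. The equation shows that $\varphi_j$ has compact support. Put
\[
\mu_j=T_j\varphi_j,\qquad \psi_j=e^{\tau z_j}\mu_j=G(\cdot,k)*(4\tau e^{\tau z_j}\varphi_j).
\]
Then $\psi_j$ is $k$-outgoing and $(\Delta-v^0)\psi_j=e^{\tau z_j}(4\tau f_j+r_j)$. In particular $\psi_j$ is smooth. By \eqref{Test} and \eqref{Tlim}, $\mu_j\to a_j$ uniformly and $\nabla\mu_j=O(1)$.

Let
\[
u=\sigma_0^{-1/2}\re\sum_j\psi_j,\qquad F=\re\sum_jF_j .
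\]
The function $u$ is real and $k$-outgoing. The identity $\dv(\sigma_0\nabla(\sigma_0^{-1/2}\psi))=\sigma_0^{1/2}(\Delta-v^0)\psi$ gives
\begin{equation}\label{uF}
\dv(\sigma_0\nabla u-F)=0,\qquad \supp F\subset Z,\qquad |F|\le Ce^{\tau t}.
\end{equation}
Uniformly on $Z$,
\[
\nabla u=\tau\sigma_0^{-1/2}e^{\tau t}\Big(\sum_j\re\big(a_je^{i\tau y_j}(e_0+ie_j)\big)+o(1)\Big).
\]
The $j$-th vector in this sum has length exactly $|a_j|$. By Lemma \ref{L}(ii) and the compactness of $Z$, there is $c>0$ such that for large $\tau$
\begin{equation}\label{low}
|\nabla u|\ge c\,\tau e^{\tau t}\quad\text{on }Z .
\end{equation}

\medskip
\emph{Step 3: the conductivity.} Put $A=\sigma_0I$ outside $Z$, and on $Z$ put
\[
A=\sigma_0I-\frac{F\otimes\nabla u+\nabla u\otimes F}{|\nabla u|^2}+\frac{(F\cdot\nabla u)\,\nabla u\otimes\nabla u}{|\nabla u|^4}.
\]
This matrix is real and symmetric. It is smooth, because $\supp F\subset Z$ and $\nabla u\ne0$ near $Z$. By \eqref{uF} and \eqref{low}, $\|A-\sigma_0I\|_{L^\infty}\le C/\tau$, so $A$ is positive definite for large $\tau$. Finally, $A\nabla u=\sigma_0\nabla u-F$. Thus $u$ is a nonzero $k$-outgoing solution of $\dv(A\nabla u)=0$. \qed

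\section{Proofs of Theorems 3.1 and 3.2}

\subsection{Proof of Theorem 3.1}

Fix $k\in\V$ with $|k|$ large. Propositions \ref{P3} and \ref{P2} give matrix conductivities $A_\pm$ with
\[
A_\pm-I\in C_0^\infty(D),\qquad \|A_\pm-\sigma_0I\|_{L^\infty}\le C|k|^{-1},\qquad \pm\Det(A_\pm,k)>0 .
\]
We modify each of them three times. Each modification is a sufficiently late term of an H-convergent sequence, so it preserves the sign of the determinant by Proposition \ref{P1}.

First, take a fine cubic grid and replace $A_\pm$ on each cube by its value at the centre. This is allowed by (H2). For a fine enough grid the new matrix $\tilde A$ equals $I$ outside a compact subset of $D$, and still $\tilde A=\sigma_0I+O(|k|^{-1})$.

Second, on a given cube let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\tilde A$, with orthonormal eigenvectors $\omega_1,\dots,\omega_d$. Put $\lambda=\max_j\lambda_j$ and $\kappa_j=(1-\lambda_j^2/\lambda^2)^{1/2}$, and consider the periodic function
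\[
a(x)=\lambda\prod_{j=1}^d\big(1+\kappa_j\cos(\omega_j\cdot x)\big).
\]
The field
\[
P_j=\frac{(1-\kappa_j^2)^{1/2}}{1+\kappa_j\cos(\omega_j\cdot x)}\,\omega_j
\]
is a gradient with mean $\omega_j$. The flux $aP_j$ is parallel to $\omega_j$ and independent of $\omega_j\cdot x$, so it is divergence free. Its mean is $\lambda_j\omega_j$. Define $\sigma_n(x)=a(nx)$ on this cube, and likewise on all others. By (H4) and (H3), $\sigma_n$ H-converges to $\tilde A$. We have $\sigma_n=1$ on the cubes where $\tilde A=I$. Since $\kappa_j=O(|k|^{-1/2})$, we also have $\sigma_n=\sigma_0+O(|k|^{-1/2})$ uniformly in $n$.

Third, fix a large $n$ and mollify $\sigma_n$ on a small scale, using (H2) again. This yields the required $\sigma_\pm\in\mathcal S^\infty$.

The function $s\mapsto\Det((1-s)\sigma_-+s\sigma_+,k)$ is continuous on $[0,1]$ and changes sign. At a zero we obtain $\sigma$ satisfying \eqref{T1eq}. \qed

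\subsection{Proof of Theorem 3.2}

For a unit vector $k\in\V$ and $n\in\mathbb N$ put
\[
\mathcal U_n^\pm(k)=\{\sigma\in\mathcal S:\ \pm\Det(\sigma,sk)>0\text{ for some }s>n\}.
\]
These sets are open by Proposition \ref{P1} and (H2), and dense by Theorem \ref{T1}. If $\sigma\in\mathcal U_n^+(k)\cap\mathcal U_n^-(k)$, the continuous function $s\mapsto\Det(\sigma,sk)$ vanishes at some $s>n$. This proves (a).

Intersect the sets $\mathcal U_n^\pm(k)$ over both signs, all $n$, and a countable dense set of unit vectors $k\in\V$. The result is a dense $G_\delta$ subset of $\mathcal S$. For $\sigma$ in this subset, each of the sets $\{k:\sigma\in\mathcal U_n^\pm(k)\}$ is open and dense among the unit vectors of $\V$. Their intersection is the set of directions required in (b). \qed

\section{Proofs of Theorems 3.3 and 3.4}

\subsection{Preliminaries}

Let $d=2$ and $z=x_1+ix_2$. For $k\in\V$ there is a unique $\lambda\in\C\setminus\{0\}$ with $|e^{ikx}|=|e^{\lambda z}|$. Then $G(x,k)=G_\lambda(z)$, where (see Chapter 14 of \cite{MSbook})
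\begin{equation}\label{G2}
G_\lambda(z)=-\frac1{2\pi}\re E_1(-\lambda z)=\frac1{2\pi}\Big(\ln|\lambda z|+\gamma+\re\sum_{n\ge1}\frac{(\lambda z)^n}{n\,n!}\Big).
\end{equation}
Here $E_1$ is the exponential integral and $\gamma$ is Euler's constant. The asymptotics of $E_1$ give
\begin{equation}\label{G2est}
|e^{-\lambda z}G_\lambda(z)|\le C\min\big(|\lambda z|^{-1/2},|\lambda z|^{-1}\big).
\end{equation}

By \eqref{G2est} and the interior gradient estimate, a $k$-outgoing function and its gradient are $O(|e^{\lambda z}|/|z|)$ at infinity. Conversely, a function $\psi$ that is harmonic outside a compact set and is $o(|e^{\lambda z}|)$ at infinity is $k$-outgoing. To see this, take $\psi$ real. Then $h=\psi-G_\lambda*\Delta\psi$ is harmonic in $\R^2$, and the entire function $e^{-\lambda z}\partial_zh$ tends to $0$. So $h$ is constant, and hence zero.

We use two published results.

\begin{itemize}
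\item[(A)] \emph{The similarity principle} \cite{Vekua}. If $w\in C^1$ and $|\bar\partial w|\le C|w|$ locally, then $w$ is locally the product of a holomorphic function and a continuous function without zeros.
\item[(B)] \emph{Music's theorem} \cite{Music}. Let $q\in C_0^\infty(\R^2)$ be real and subcritical, that is, $-\Delta+q-q_1\ge0$ for some nonzero $q_1\ge0$ in $C_0^\infty(\R^2)$. Then $\E[q]=\emptyset$.
\end{itemize}

Recall also that a positive solution $\psi_0$ of \eqref{schr} in $\R^2$ implies $-\Delta+v\ge0$, because
\[
\int\big(|\nabla\varphi|^2+v\varphi^2\big)dx=\int\psi_0^2\,|\nabla(\varphi/\psi_0)|^2dx\quad\text{for real }\varphi\in C_0^\infty(\R^2).
\]

\subsection{Proof of Theorem 3.3}

Assume \eqref{nodecay} and $\E[v]=\emptyset$. We shall find a positive solution of \eqref{schr}. Fix $z_0\in\C$ and a disc $\Omega$ containing $\bar D$ and $z_0$. Norms are taken in $C(\bar\Omega)$.

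For every $\lambda\ne0$ the equation $\psi=e^{\lambda z}+G_\lambda*(v\psi)$ has a unique solution $\psi(\cdot,\lambda)\in C(\bar\Omega)$, and it is smooth in $\lambda$. By \eqref{G2est}, $e^{-\lambda z}\psi\to1$ uniformly as $\lambda\to\infty$. Formula \eqref{G2} gives $\partial_{\bar\lambda}G_\lambda=e^{\bar\lambda\bar z}/(4\pi\bar\lambda)$. Since $G_\lambda$ and $v$ are real, differentiation yields the well-known equation
\begin{equation}\label{dbar}
\partial_{\bar\lambda}\psi=\frac{\mathbf t(\lambda)}{4\pi\bar\lambda}\,\bar\psi,\qquad \mathbf t(\lambda)=\int e^{-\bar\lambda\bar z}v\,\psi(\cdot,\lambda)\,dx .
\end{equation}

\medskip
\emph{Step 1: small $\lambda$.} Put $G_0=\frac1{2\pi}\ln|z|$ and $a(\varphi)=\frac1{2\pi}\int v\varphi\,dx$. The operator
\[
\mathcal L:C(\bar\Omega)\times\C\to C(\bar\Omega),\qquad \mathcal L(\varphi,\beta)=\varphi-G_0*(v\varphi)-\beta,
\]
is Fredholm of index one. An element of its kernel extends to a solution of \eqref{schr} in $\R^2$ equal to $a(\varphi)\ln|z|+\beta+o(1)$ at infinity. By \eqref{nodecay} it is determined by the pair $(a(\varphi),\beta)$. For two elements of the kernel, computing $\int v\varphi_1\varphi_2\,dx$ in two ways gives $a(\varphi_1)\beta_2=a(\varphi_2)\beta_1$.

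Hence the kernel is one-dimensional. Let $(\psi_0,\beta_0)$ be a real generator and $a_0=a(\psi_0)$; then $(a_0,\beta_0)\ne(0,0)$. Up to a factor, the extension of $\psi_0$ to $\R^2$ does not depend on $\Omega$ or $z_0$.

Let $\ell=\ln|\lambda|+\gamma$. By \eqref{G2}, as $\lambda\to0$,
\[
\mathcal L\big(\psi,\,1+\ell a(\psi)\big)=O\big(|\lambda|(1+\|\psi\|)\big).
\]
Since $\mathcal L$ has closed range, the pair $(\psi,1+\ell a(\psi))$ lies within a distance of the same order from $c\,(\psi_0,\beta_0)$, for some $c=c(\lambda)\in\C$. For small $\lambda$ this gives $1+\|\psi\|\le C(1+|c|)$, and then
\[
\psi=c\psi_0+O\big(|\lambda|(1+|c|)\big),\qquad c\,(\beta_0-\ell a_0)=1+O\big(|\lambda\ell|(1+|c|)\big).
\]
The number $|\beta_0-\ell a_0|$ stays away from $0$ as $\lambda\to0$, and tends to infinity if $a_0\ne0$. So $c$ is bounded and $ca_0\to0$. We conclude that
\begin{equation}\label{small}
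\psi=c\psi_0+O(|\lambda|),\qquad \mathbf t(\lambda)=2\pi ca_0+O(|\lambda|)\to0\quad\text{as }\lambda\to0 .
\end{equation}

\medskip
\emph{Step 2: $\psi_0(z_0)\ne0$.} Let $w(\lambda)=e^{-\lambda z_0}\psi(z_0,\lambda)$. Then $w\to1$ at infinity, and by \eqref{dbar}
\[
|2\bar\lambda\,\partial_{\bar\lambda}w|=\frac{|\mathbf t(\lambda)|}{2\pi}\,|w| .
\]
By (A), the zeros of $w$ in $\C\setminus\{0\}$ are isolated and have positive index. Hence the winding number $N(r)$ of $w$ along a circle $|\lambda|=r$ without zeros is nondecreasing in $r$. It vanishes for large $r$, so $N(r)\le0$.

Let $M(r)$ be the mean of $\ln|w|$ over $|\lambda|=r$. By (A) it is continuous for $r>0$, and it is $C^1$ outside a discrete set. In polar coordinates $2\bar\lambda\partial_{\bar\lambda}=r\partial_r+i\partial_\vartheta$. Apply this operator to $\ln w$, take the real part, and average over the circle. This gives
\[
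rM'(r)\le N(r)+\frac1{2\pi}\max_{|\lambda|=r}|\mathbf t(\lambda)| .
\]
By \eqref{small} the right side is at most $1/2$ for small $r$. Hence $M(r)\ge\frac12\ln r-C$ as $r\to0$.

If $\psi_0(z_0)=0$, then \eqref{small} gives $M(r)\le\ln r+C$, a contradiction. Since $z_0$ is arbitrary, $\psi_0$ or $-\psi_0$ is a positive solution. Thus $-\Delta+v\ge0$. \qed

\subsection{Proof of Theorem 3.4}

Let $p(r)$, $r=|x|$, be smooth, positive, nondecreasing and nonconstant. Assume that it is constant near $0$ and equals $1$ for $r\ge1$. Define
\begin{equation}\label{ex}
\begin{gathered}
q=\frac{p''+3p'/r}{p},\qquad W(r)=r^2+\int_r^\infty2s\big(1-p(s)^2\big)ds,\\
v=q-2\Delta\ln W .
\end{gathered}
\end{equation}
The function $W$ is smooth and positive on $\R^2$, $W'=2rp^2$, and $W=r^2$ for $r\ge1$. So $q$ and $v$ are smooth, radial, and supported in the unit disc. Since
\[
\Big(-\Delta+q-\frac{2p'}{rp}\Big)p=0,
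\]
the potential $q$ is subcritical. By (B), $\E[q]=\emptyset$.

Put
\[
U=\frac1{2W},\qquad \eta_j=2x_jp,\qquad \varphi_j=U\eta_j=\frac{x_jp}{W},\qquad j=1,2 .
\]
For radial $h$ one has $\Delta(x_jh)=x_j(h''+3h'/r)$. Together with the identity $2p'W'=p\,(W''-W'/r)$, this gives
\begin{equation}\label{seed}
\Delta\eta_j=q\eta_j,\qquad \Delta\varphi_j=v\varphi_j .
\end{equation}
Let $J$ be the counterclockwise rotation by $\pi/2$. From $W'=2rp^2$ and \eqref{ex} we get
\begin{equation}\label{U}
\nabla U=J(\varphi_1\nabla\varphi_2-\varphi_2\nabla\varphi_1),\qquad v-q=2\Delta\ln U .
\end{equation}

\medskip
\emph{Negative spectrum.} Let $\mathcal Q(f,h)=\int(\nabla f\cdot\nabla h+vfh)\,dx$, and let $f=\max(\varphi_1,0)$. At infinity $f=O(r^{-1})$ and $\nabla f=O(r^{-2})$. Integration by parts in the half-plane $x_1>0$ gives
\[
\mathcal Q(f,f)=0,\qquad \mathcal Q(f,h)=-\int_{x_1=0}\frac pW\,h\,dx_2\quad\text{for }h\in C_0^\infty(\R^2).
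\]
Take $h\ge0$ with $h(0)>0$. Then $\mathcal Q(f+sh,f+sh)<0$ for small $s>0$. The inequality survives a cutoff at large radius. So $-\Delta+v$ has negative spectrum, and this consists of eigenvalues.

\medskip
\emph{Absence of exceptional points.} Let $\psi$ be a real $k$-outgoing solution of \eqref{schr}. By rotation we may assume $\lambda>0$. The fields $\varphi_j\nabla\psi-\psi\nabla\varphi_j$ are divergence free, so there are functions $\Theta_j$ on $\R^2$ with
\[
\nabla\Theta_j=J(\varphi_j\nabla\psi-\psi\nabla\varphi_j)=O\big(e^{\lambda x_1}(1+r)^{-2}\big).
\]
As $x_1\to-\infty$, $\Theta_j$ has a limit independent of $x_2$; we normalize it to be zero. Integration in $x_1$ then gives $\Theta_j=O(e^{\lambda x_1}(1+r)^{-2})$. Hence
\begin{equation}\label{mout}
\tilde\psi=\psi+\eta_1\Theta_2-\eta_2\Theta_1=O\big(e^{\lambda x_1}(1+r)^{-1}\big).
\end{equation}
Using \eqref{seed} and $\Delta\Theta_j=2\nabla\varphi_j\cdot J\nabla\psi$, we compute
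\[
\begin{aligned}
(\Delta-q)\tilde\psi={}&(v-q)\psi+2\nabla(\eta_1\varphi_2-\eta_2\varphi_1)\cdot J\nabla\psi\\
&-2\psi\dv(\eta_1J\nabla\varphi_2-\eta_2J\nabla\varphi_1).
\end{aligned}
\]
The second term vanishes because $\eta_1\varphi_2=\eta_2\varphi_1$. By \eqref{U} the third term equals $-2\psi\Delta\ln U$ and cancels the first. In view of \eqref{mout} and Subsection 7.1, $\tilde\psi$ is a $k$-outgoing solution for the potential $q$. Therefore $\tilde\psi=0$.

Finally, \eqref{U} gives
\[
\eta_1\nabla\Theta_2-\eta_2\nabla\Theta_1=-\psi\,\frac{\nabla U}{U},\qquad J(\eta_1\nabla\eta_2-\eta_2\nabla\eta_1)=\frac{\nabla U}{U^2}.
\]
Substituting the definition of $\tilde\psi$, we obtain
\[
J(\eta_j\nabla\tilde\psi-\tilde\psi\nabla\eta_j)=\nabla(\Theta_j/U),\qquad j=1,2 .
\]
So $\Theta_j/U$ is constant. It tends to $0$ as $x_1\to-\infty$, hence $\Theta_j=0$ and $\psi=\tilde\psi=0$. Thus $\E[v]=\emptyset$. \qed

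\end{document}
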